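\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ob}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Ba}{\mathscr{B}^a}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\cel}{cel}
\DeclareMathOperator{\cer}{cer}

\title{Products of two shifts and the exponential length\\
of unitaries on Hilbert $C^*$-modules}
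\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Every unitary on the standard Hilbert module over a $\sigma$-unital
$C^*$-algebra is a product of two bilateral shifts. It is therefore a product of
four symmetries, a single commutator, and a product of two exponentials with
exponents of norm $\pi$. In particular, the multiplier algebra of every
$\sigma$-unital stable $C^*$-algebra has exponential rank at most $2$ and
exponential length at most $2\pi$. Examples show that all these constants are
optimal.
\end{abstract}

\section{Introduction}

On an infinite-dimensional Hilbert space, one conjugacy class of unitaries
yields all unitaries after a single multiplication.

\begin{thm}[Halmos and Kakutani \cite{HaKa58}]\label{HKthm}
Every unitary on an infinite-dimensional Hilbert space is a product of two
bilateral shifts of infinite multiplicity, and hence of four symmetries. Three
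symmetries do not suffice.
\end{thm}

The proof rests on the spectral theorem, as does Fillmore's extension
\cite{Fil66} to properly infinite von Neumann algebras. The spectral theorem also
shows that every unitary on a Hilbert space is $e^{ia}$ with $a=a^*$ and
$\|a\|\le\pi$.

For the standard Hilbert module over a $\sigma$-unital $C^*$-algebra $\cB$, even
the connectedness of the unitary group is a nontrivial result. It is part of the
generalization of Kuiper's theorem \cite{Kui65} by Mingo \cite{Min87} and by Cuntz
and Higson \cite{CuHi87}. Every unitary is thus a finite product of exponentials,
and the problem is to determine how many factors are needed and how large their
exponents have to be. These two quantities are the exponential rank and the
exponential length of the multiplier algebra $M(\cB\otimes\sK)$; see Ringrose
\cite{Rin92} and Phillips' survey \cite{Phi94}. Zhang \cite{Zha93}, in the work
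closest to ours, bounded both by constants independent of $\cB$. To our knowledge
the optimal constants have remained unknown, and so has the validity of
Theorem~\ref{HKthm} for modules. We settle both questions, with no hypothesis on
$\cB$ beyond $\sigma$-unitality.

We use the following terminology and elementary facts; see Lance \cite{Lan95}
for Hilbert modules.

\begin{itemize}
\item
For a Hilbert $\cB$-module $E$, we write $\Ba(E)$ for the adjointable operators
and $\sK(E)$ for the compact ones, and $\sK:=\sK(\ell^2)$. All \hl{isometries}
are assumed to be adjointable. Operators converge \hl{strongly} if they converge
in norm on each vector. If $0\le a_n\le b_n\le1$ and $b_n\to0$ strongly, then
$a_n\to0$ strongly, because $\|a_nx\|^2\le\|\AB{x,b_nx}\|$.

\item
$E^\infty$ and $\ell^2(\Z,E)$ are the direct sums of copies of $E$ indexed by
$\N$ and by $\Z$. If $\sum_na_n^*a_n$ converges strongly, then the \hl{column}
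$x\mapsto(a_nx)_n$ is an adjointable map into the direct sum, with adjoint
$(x_n)_n\mapsto\sum_na_n^*x_n$.

\item
We call $E$ \hl{stable} if $E\cong E^\infty$. The main example is the
\hl{standard module} $\cB^\infty$, for which $\Ba(\cB^\infty)=M(\cB\otimes\sK)$.
It is countably generated when $\cB$ is $\sigma$-unital. If $E$ is countably
generated, then $\sK(E)$ contains a positive operator with dense range
\cite[Chapter~6]{Lan95}.

\item
Let $s$ be the unitary on $\ell^2(\Z,E)$ given by $(sx)_n=x_{n-1}$. A unitary on
a stable module $E$ is a \hl{bilateral shift} if it is unitarily equivalent to
$s$. The bilateral shifts form one conjugacy class in the unitary group of $E$.
Since $E^k\cong E$ for $k\ge1$, every nonzero power of a bilateral shift is again
a bilateral shift.

\item
In a unital $C^*$-algebra, a \hl{symmetry} is a self-adjoint unitary, and an
\hl{exponential} is a unitary $e^{ia}$ with $a=a^*$. For $u$ in the identity
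component of the unitary group, $\cel(u)$ is the infimum of $\sum_k\|a_k\|$ over
all factorizations $u=e^{ia_1}\cdots e^{ia_n}$ into exponentials. The
\hl{exponential length} $\cel$ of the algebra is the supremum of these numbers.
Its \hl{exponential rank} $\cer$ is at most $n$ if every such $u$ is a product of
$n$ exponentials, and at most $n+\varepsilon$ if every such $u$ is a norm limit of
such products. The values are ordered by
$1<1+\varepsilon<2<2+\varepsilon<\cdots$.
\end{itemize}

\noindent
Our main result is:

\begin{thm}\label{mainthm}
Every unitary on a countably generated stable Hilbert $C^*$-module is a product
of two bilateral shifts.
\end{thm}

Section~\ref{exSEC} derives the bounds
\[
\cer M(\cB\otimes\sK)\le2,\qquad \cel M(\cB\otimes\sK)\le2\pi
\]
for every $\sigma$-unital $\cB$, and shows that both are attained for
$\cB=C(\T)$. The proof of Theorem~\ref{mainthm} is in Section~\ref{proofSEC} and
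does not depend on Section~\ref{exSEC}. It does not use the
Mingo--Cuntz--Higson theorem.

\paragraph{Idea of the proof.}
Halmos and Kakutani split the Hilbert space into infinitely many reducing
subspaces of the same dimension. The unitary $u$ is then diagonal on
$\ell^2(\Z,H)$, so that $us$ is a shift and $u=(us)s^{-1}$. On a Hilbert module,
$u$ may commute with no projection other than $0$ and $1$; see
Example~\ref{irrex}.

We replace the diagonal form by a matrix whose entries decay exponentially away
from the diagonal. A sufficiently sparse approximate unit of $\sK(E)$ cuts $E$
into overlapping layers, numbered $k=0,1,2,\ldots$, and $u$ essentially connects
only nearby layers. This is the device of \cite{CuHi87}. We give layer $k$ a
height $n_k\in\Z$, where $(n_k)$ moves by steps of size at most one and rests at
each integer infinitely often. Then $u$ changes the height very little, while the
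layers of any one height contain a copy of all of $E$. These copies provide the
room needed to turn cut-off functions of the height into projections. The result
is Proposition~\ref{decayprop}.

For large $K$, the unitary $w=us^K$ then moves vectors to the right, up to small
tails. We must show that $w$ is exactly a shift in spite of these tails. We find
a positive contraction $q$ for which $w^{-n}qw^n$ decreases strongly from $1$ to
$0$ as $n$ runs through $\Z$. As in the positive commutator method (see Kato
\cite{Kat68}), the square roots of the successive differences embed $w$ into a
shift. In the other direction, the $w$-orbit of one coordinate is almost
orthogonal, and this embeds a shift into $w$. Eilenberg's swindle, familiar from
the stabilization theorems for Hilbert modules \cite{MiPh84}, finishes the proof
of Proposition~\ref{shiftprop}.

\section{Consequences and counterexamples}\label{exSEC}

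We first exhibit the obstacle to the Hilbert space argument. For a compact metric
space $X$, the standard module over $C(X)$ is $C(X,\ell^2)$. Its adjointable
operators are the bounded operator-valued functions $a$ on $X$ such that $a$ and
$a^*$ are strongly continuous.

\begin{ex}\label{irrex}
There is a unitary on $C([0,1],\ell^2)$ that commutes with no projection other
than $0$ and $1$.

Let $(\xi_n)$ be the canonical basis of $\ell^2$ and put
$\delta\xi_n=\frac1n\xi_n$. Choose a norm continuous unitary-valued function $g$
on $(0,1]$ that takes the value $1$, and the value $\tau$ for each transposition
$\tau$ of the basis, at points arbitrarily close to $0$. Put
$u(x)=g(x)e^{ix\delta}g(x)^*$ and $u(0)=1$. This function is norm continuous.

Let $p$ be a projection commuting with $u$. For $x>0$ the eigenvalues of $u(x)$
are simple, so $g(x)^*p(x)g(x)$ is the coordinate projection $P_S$ of a set
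$S\subset\N$. The functions $\AB{g(x)\xi_n,p(x)g(x)\xi_n}$ are continuous with
values in $\{0,1\}$, so $S$ does not depend on $x$. Strong continuity at $0$ gives
$P_S=p(0)=\tau P_S\tau^*$ for every $\tau$. Hence $S=\emptyset$ or $S=\N$.
\end{ex}

Any factorization of the single operator $s$ passes, by Theorem~\ref{mainthm}, to
a factorization of all unitaries.

\begin{cor}\label{faccor}
Let $u$ be a unitary on a countably generated stable Hilbert module $E$.
\begin{enumerate}
\item
$u=e^{ia}e^{ib}$ with self-adjoint $a,b\in\Ba(E)$ of norm at most $\pi$.
\item
$u$ is a product of four symmetries.
\item
$u=vwv^{-1}w^{-1}$ for some unitaries $v,w\in\Ba(E)$.
\item
If $\omega_1,\omega_2$ are nontrivial elements of a free group, then $u$ is the
product of a value of the word $\omega_1$ and a value of the word $\omega_2$ in
the unitary group of $E$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) We have $s=s_0\otimes1$ on $\ell^2(\Z)\otimes E$, where $s_0$ is the scalar
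bilateral shift. The spectral theorem on $\ell^2(\Z)$ gives $s_0=e^{ia_0}$ with
$a_0=a_0^*$ and $\|a_0\|=\pi$. Thus $s=e^{i(a_0\otimes1)}$.

(2) The shift $s$ is the product of the two reflections $(x_n)\mapsto(x_{1-n})$
and $(x_n)\mapsto(x_{-n})$.

(3) Write $u=w_1w_2$ with bilateral shifts $w_1,w_2$. Then $w:=w_2^{-1}$ is a
bilateral shift, so $w_1=vwv^{-1}$ for some unitary $v$.

(4) A nontrivial element $\omega$ of a finitely generated free group $\Gamma$ has
infinite order. In the regular representation it is therefore a countable direct
sum of copies of $s_0$. So it acts as a bilateral shift on
$\ell^2(\Gamma)\otimes E\cong E$. By conjugation, every bilateral shift is a value
of $\omega$.
\end{proof}

The next three examples give the matching lower bounds.

\begin{ex}\label{symex}
Three symmetries never suffice if $E\ne\{0\}$. The argument is that of
\cite{HaKa58}. Suppose $r_1r_2r_3=\zeta1$ with symmetries $r_k$ and $\zeta\in\T$.
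Then $r_1r_2=\zeta r_3$ and $r_2r_1=\bar\zeta r_3$. These two unitaries are
conjugate by $r_1$, so their squares $\zeta^21$ and $\bar\zeta^21$ coincide. Thus
$\zeta1$ is not such a product unless $\zeta^4=1$.
\end{ex}

\begin{ex}\label{celex}
Let $\cB$ be $\sigma$-unital and suppose it has a closed ideal $\cI$ with
$K_1(\cI)\ne0$. This holds for $C(\T)$ and for $C[0,1]$. The ideal
$\cJ=\cI\otimes\sK$ of $M(\cB\otimes\sK)$ is stable, so there is a unitary
$u\in1+\cJ$ with nonzero class in $K_1(\cJ)$. We claim that $\cel(u)\ge2\pi$.

Otherwise, by cutting one exponential into two, we can write $u=u_1u_2$ with
$\cel(u_k)<\pi$. The Hausdorff distance between the spectra of two unitaries is at
most their norm distance. Subdividing the exponentials further, we see that the
spectrum of $u_k$ lies in $\{e^{it}\colon|t|\le\cel(u_k)\}$, so it omits $-1$.
Let $ib_k$ be the principal logarithm of $u_k$. Modulo $\cJ$ we have
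$u_2=u_1^{-1}$, and hence $b_1+b_2\in\cJ$. Then $t\mapsto e^{itb_1}e^{itb_2}$
joins $1$ to $u$ through unitaries in $1+\cJ$. This contradicts the choice of $u$.
\end{ex}

\begin{ex}\label{cerex}
On $E=C(\T,\ell^2)$ the exponentials are not norm dense in the unitary group.

Let $e$ be a rank-one projection on $\ell^2$, and put $u(\zeta)=\zeta(2e-1)$.
Suppose that $v=e^{ia}$ is an exponential with $\|u-v\|<1$, and put
$v'(\zeta)=\bar\zeta v(\zeta)$. Every operator on the segment from $2e-1$ to $v'$
has distance less than $1$ from the symmetry $2e-1$, so its spectrum misses the
imaginary axis. The spectral projection $p\in\Ba(E)$ of $v'$ for the right
half-plane is therefore joined to $e$ by a norm continuous path of idempotents.
So each $p(\zeta)$ has rank one.

Since $a$ commutes with $v'$, it commutes with $p$, and
$a(\zeta)p(\zeta)=\alpha(\zeta)p(\zeta)$ for a real function $\alpha$. This
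function is continuous, being locally of the form
$\AB{p\xi,ap\xi}/\AB{p\xi,p\xi}$ with $\xi\in\ell^2$. By the definition of $p$,
the real part of $\bar\zeta e^{i\alpha(\zeta)}$ is positive. Hence $e^{i\alpha}$
has winding number $1$, which is impossible for a continuous real $\alpha$.
\end{ex}

Corollary~\ref{faccor}(1) and Examples~\ref{celex} and~\ref{cerex} together
determine the optimal constants.

\begin{thm}\label{optthm}
For every $\sigma$-unital $C^*$-algebra $\cB$,
\[
\cer M(\cB\otimes\sK)\le2\qquad\text{and}\qquad\cel M(\cB\otimes\sK)\le2\pi.
\]
Both are equalities for $\cB=C(\T)$. The second is an equality whenever
$K_1(\cI)\ne0$ for some closed ideal $\cI$ of $\cB$.
\end{thm}

\begin{ob}
Unitaries in the identity component of a quotient algebra lift to unitaries. So
Corollary~\ref{faccor} holds for such unitaries in every quotient of
$M(\cB\otimes\sK)$. In particular, the two upper bounds hold for the corona
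algebra of every $\sigma$-unital stable $C^*$-algebra.
\end{ob}

\begin{ob}
Theorem~\ref{mainthm} extends to $E=\ell^2(I)\otimes F$, where $F$ is countably
generated and $I$ is any infinite set. Indeed, each row and each column of the
$I\times I$ matrix of a unitary $u$ has only countably many nonzero entries. So
$I$ can be partitioned into countably infinite sets with respect to which $u$ is
block diagonal, and the theorem applies to each block. This recovers
Theorem~\ref{HKthm} in every infinite dimension.

We make no claim about $\cB^\infty$ when $\cB$ is not $\sigma$-unital. The proof
of Proposition~\ref{decayprop} uses a countable approximate unit in an essential
way.
\end{ob}

\section{Proof of Theorem \ref{mainthm}}\label{proofSEC}

Throughout this section, $E$ is a countably generated stable Hilbert module and
$u\in\Ba(E)$ is a unitary. We shall use Eilenberg's swindle twice, once for
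modules and once for unitaries.

\begin{lem}\label{swindle}
Let $X$ and $Y$ be two Hilbert modules, or two unitaries on Hilbert modules.
Suppose that $X\cong X^\infty$ and that each of $X,Y$ is unitarily equivalent to
an orthogonal direct summand of the other. Then $X\cong Y$.
\end{lem}

\begin{proof}
From $X\cong Y\oplus Z$ we get $X\cong Y^\infty\oplus Z^\infty\cong Y\oplus X$.
From $Y\cong X\oplus Z'$ and $X\cong X\oplus X$ we get $Y\cong X\oplus Y$.
\end{proof}

We start by constructing the layers. Fix $h\in\sK(E)$ with $0\le h\le1$ and dense
range. The functional calculus of $h$ extends to a unital $*$-homomorphism
$C_b((0,1])\to\Ba(E)$, and we write $g$ in place of $g(h)$. Bounded sequences of
functions that converge locally uniformly give strongly convergent sequences of
operators. We need two further facts.

First, there are isometries $v\in\Ba(E)$ with $\|hv\|$ arbitrarily small. Indeed,
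by stability there are isometries $\sigma_n$ with $\sum_n\sigma_n\sigma_n^*=1$
strongly, and $\|\sigma_n^*h\|\to0$ because $h$ is compact.

Second, let $a\in\sK(E)$. Then the supremum of $\|ga\|$, taken over all $g$ with
$|g|\le1$ and $g=0$ on $[t,1]$, tends to $0$ as $t\to0$. This holds because
$\|gh\|\le t$ and $h\sK(E)$ is dense in $\sK(E)$.

We now choose numbers $1=t_0>t_1>t_2>\cdots$ and isometries
$v_1,v_2,\ldots\in\Ba(E)$. We denote by $e_k$ the function that is $0$ on
$(0,t_{k+1}]$, is $1$ on $[t_k,1]$, and is affine in between. Put $t_1=\frac12$.
Once $t_0,\ldots,t_k$ are chosen, the compact operator $e_{k-1}$ is defined.
Choose $v_k$ with $\|hv_k\|\le t_k/16$. Since $e_{k-1}(t)\le t/t_k$, this gives
\begin{equation}\label{low}
\|e_{k-1}v_k\|\le\tfrac1{16}.
\end{equation}
Then choose $0<t_{k+1}\le t_k/2$ such that
\begin{equation}\label{high}
\|g\,a\,e_{k-1}\|\le16^{-k}
\quad\text{whenever $a\in\{u,u^*,v_k\}$, $|g|\le1$, and $g=0$ on $[t_{k+1},1]$.}
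\end{equation}
The $e_k$ increase strongly to $1$, and $e_{k+1}e_k=e_k$. The layers are
$d_0:=e_0$ and $d_k:=e_k-e_{k-1}$ for $k\ge1$. They satisfy $\sum_kd_k=1$
strongly.

\begin{lem}\label{layerlem}
If $|k-l|\ge4$, then $\|d_kud_l\|\le16^{\,2-\max(k,l)}$.
\end{lem}

\begin{proof}
Let $k\ge l+4$. Then $d_l=e_{k-3}d_l$, and $d_k$ vanishes on $[t_{k-1},1]$. Apply
\eqref{high} with index $k-2$, with $g=d_k$ and $a=u$. For $l\ge k+4$, take
adjoints and use $a=u^*$.
\end{proof}

Next comes the height. Choose integers $n_0,n_1,\ldots$ with $|n_{k+1}-n_k|\le1$
such that, for every $j\in\Z$,
\begin{equation}\label{rest}
n_{k-1}=n_k=n_{k+1}=n_{k+2}=j\quad\text{for infinitely many $k$.}
\end{equation}
Let $\lambda\colon(0,1]\to\R$ be affine on each $[t_{k+1},t_k]$, with
$\lambda(t_k)=n_k$. For $\chi\in C_b(\R)$, we write $\chi(\lambda)$ for the
operator given by the function $\chi\circ\lambda$. The following lemma places a
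copy of $E$ at each integer height.

\begin{lem}\label{roomlem}
For every $j\in\Z$ there is an isometry $y_j\in\Ba(E)$ such that
$\chi(\lambda)y_j=\chi(j)y_j$ for all $\chi\in C_b(\R)$.
\end{lem}

\begin{proof}
The function $c_k:=e_{k+1}-e_{k-1}$ vanishes outside $(t_{k+2},t_{k-1})$. Since
$1-c_k=e_{k-1}+(1-e_{k+1})$, the estimates \eqref{low} and \eqref{high} give
\begin{equation}\label{fit}
\|(1-c_k)v_ke_{k-1}\|\le\tfrac18\qquad(k\ge1).
\end{equation}
Choose indices $2\le k_1<k_2<\cdots$ as in \eqref{rest}, with $k_{i+1}\ge k_i+3$.
Then $c_{k_i}c_{k_{i'}}=0$ for $i\ne i'$, and
$\chi(\lambda)c_{k_i}=\chi(j)c_{k_i}$. Put
\[
b_1:=e_{k_1-2}^{1/2},\qquad b_i:=(e_{k_i-2}-e_{k_{i-1}-2})^{1/2}\quad(i\ge2).
\]
Then $\sum_ib_i^2=1$ strongly, and $e_{k_i-1}b_i=b_i$. The operator
\[
x:=\sum_ix_i,\qquad x_i:=c_{k_i}v_{k_i}b_i,
\]
is adjointable. Indeed, it is the composition of the column $(b_i)$, the diagonal
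operator $\bigoplus_iv_{k_i}$, and the adjoint of the column $(c_{k_i})$.

By \eqref{fit} we have $v_{k_i}b_i=x_i+r_ib_i$ with $\|r_i\|\le\frac18$. Hence
\[
b_i^2=(v_{k_i}b_i)^*(v_{k_i}b_i)\le2x_i^*x_i+\tfrac1{32}b_i^2,
\]
so $x_i^*x_i\ge\frac13b_i^2$. The $x_i$ have orthogonal ranges, and therefore
$x^*x=\sum_ix_i^*x_i\ge\frac13$. As $\chi(\lambda)x=\chi(j)x$, the isometry
$y_j:=x(x^*x)^{-1/2}$ has the required property.
\end{proof}

Let $\chi_j$ be the function that is $1$ on $(-\infty,j]$, is $0$ on
$[j+1,\infty)$, and is affine in between. Put $f_j:=\chi_j(\lambda)$. Then
$f_{j+1}f_j=f_j$, and $f_j$ tends strongly to $1$ as $j\to\infty$ and to $0$ as
$j\to-\infty$. We use the isometries $y_j$ to insert projections between these
cut-offs.

\begin{lem}\label{projlem}
There are mutually orthogonal projections $p_j\in\Ba(E)$, $j\in\Z$, such that
$\sum_jp_j=1$ strongly, $p_jE\cong E$, and $(f_{2j+1}-f_{2j-3})p_j=p_j$.
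\end{lem}

\begin{proof}
Since $f_j^{1/2}y_{j+1}=0$, the operator
\[
R_j:=f_j^{1/2}+y_{j+1}(1-f_j)^{1/2}
\]
is an isometry. It satisfies $R_jf_{j-1}=f_{j-1}$, $f_{j+1}R_j=R_j$, and
$R_jy_j=y_j$. So the projection $Q_j:=R_jR_j^*$ satisfies
\[
Q_jf_{j-1}=f_{j-1},\qquad f_{j+1}Q_j=Q_j,\qquad Q_jy_j=y_j.
\]
In particular $f_{j-1}\le Q_j\le f_{j+1}$. Hence $Q_{j-2}\le Q_j$, and $Q_j$ has
the same strong limits as $f_j$. The projections $p_j:=Q_{2j}-Q_{2j-2}$ are
therefore mutually orthogonal with sum $1$. They satisfy $f_{2j+1}p_j=p_j$ and
$f_{2j-3}p_j=0$.

Finally, $Q_{2j-2}y_{2j}=Q_{2j-2}f_{2j-1}y_{2j}=0$, so $p_jy_{2j}=y_{2j}$. Thus
$p_jE$ has a direct summand isomorphic to $E$, and Lemma~\ref{swindle} gives
$p_jE\cong E$.
\end{proof}

For an operator $a$ on $\ell^2(\Z,E)$, we denote its matrix entries by
$a_{ij}\in\Ba(E)$.

\begin{prop}\label{decayprop}
The unitary $u$ is unitarily equivalent to a unitary on $\ell^2(\Z,E)$ whose
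entries satisfy $\|u_{ij}\|\le2^{10}\,4^{-|i-j|}$ for all $i,j\in\Z$.
\end{prop}

\begin{proof}
By Lemma~\ref{projlem}, it is enough to prove this bound for $\|p_iup_j\|$. The
bound is trivial for $|i-j|\le5$, so let $|i-j|\ge6$.

Put $g_j:=f_{2j+1}-f_{2j-3}$. This function vanishes unless $2j-3<\lambda<2j+2$.
On the support of $d_k$ we have $|\lambda-n_k|\le1$. So $d_kg_j\ne0$ implies
$|n_k-2j|\le3$. Consequently, a nonzero term of the expansion
\[
g_iug_j=\sum_{k,l}g_id_k\,u\,d_lg_j
\]
has $|k-l|\ge|n_k-n_l|\ge2|i-j|-6\ge|i-j|$. There are $2m$ pairs $k\ne l$ with
$\max(k,l)=m$. By Lemma~\ref{layerlem},
\[
\|p_iup_j\|\le\|g_iug_j\|\le\sum_{m\ge|i-j|}2m\,16^{\,2-m}
\le2^9\sum_{m\ge|i-j|}8^{-m}\le2^{10}\,4^{-|i-j|}.\qedhere
\]
\end{proof}

We turn to the criterion for being a shift. Put $F:=\ell^2(\Z,E)$. For $x\in F$,
let $Dx$ be the sequence $(2^{-i}x_i)_i$, which need not lie in $F$. We say that
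a unitary $w\in\Ba(F)$ \hl{drifts} if, for every finitely supported $x\in F$,
\begin{equation}\label{drift}
Dwx\in F\qquad\text{and}\qquad\AB{Dwx,Dwx}\le\tfrac1{16}\AB{Dx,Dx}.
\end{equation}
To work with bounded operators only, let $q_t\in\Ba(F)$, for $t>0$, multiply the
$i$th coordinate by $t4^{-i}/(1+t4^{-i})$. Then $0\le q_t\le1$, and $q_t$ tends
strongly to $0$ as $t\to0$ and to $1$ as $t\to\infty$.

\begin{lem}\label{monlem}
If $w$ drifts, then $w^*q_tw\le q_{t/16}$ for every $t>0$.
\end{lem}

\begin{proof}
For $\alpha>0$ and $\eta,\zeta\in E$, expanding the inner products gives
\[
\alpha\AB{\eta,\eta}+\AB{\zeta,\zeta}
-\frac{\alpha}{1+\alpha}\AB{\eta+\zeta,\eta+\zeta}
=\frac1{1+\alpha}\AB{\alpha\eta-\zeta,\alpha\eta-\zeta}\ge0.
\]
We apply this in each coordinate, with $\alpha=t4^{-i}$. For $y,z\in F$ with
$Dy\in F$ we obtain
\begin{equation}\label{var}
\AB{y+z,q_t(y+z)}\le t\AB{Dy,Dy}+\AB{z,z},
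\end{equation}
with equality if $z_i=t4^{-i}y_i$ for all $i$.

Let $x\in F$ be finitely supported. Write $x=y+z$ with
$z_i=\frac t{16}4^{-i}y_i$, so that $y$ and $z$ are finitely supported too. We use
\eqref{var} for $wy$ and $wz$, then \eqref{drift}, and then the equality case of
\eqref{var} with $t/16$ in place of $t$:
\[
\AB{wx,q_twx}\le t\AB{Dwy,Dwy}+\AB{z,z}
\le\tfrac t{16}\AB{Dy,Dy}+\AB{z,z}=\AB{x,q_{t/16}x}.
\]
The finitely supported vectors are dense, so the lemma follows.
\end{proof}

\begin{prop}\label{shiftprop}
A unitary $w\in\Ba(F)$ that drifts is unitarily equivalent to $s$.
\end{prop}

\begin{proof}
If an isometry intertwines two unitaries, then it intertwines their inverses, so
its range projection commutes with the second unitary. Also, $s\cong s^\infty$
because $E$ is stable. By Lemma~\ref{swindle}, it therefore suffices to find
intertwining isometries in both directions.

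Iterating Lemma~\ref{monlem}, we get for $n\ge0$
\begin{equation}\label{iter}
w^{-n}q_1w^n\le q_{16^{-n}},\qquad w^nq_1w^{-n}\ge q_{16^n}.
\end{equation}
So $w^{-n}q_1w^n\to0$ and $w^nq_1w^{-n}\to1$ strongly as $n\to\infty$. Let
$\iota\colon E\to F$ be the inclusion of the coordinate $0$. We have
\begin{equation}\label{gap}
q_1-w^*q_1w\ \ge\ q_1-q_{1/16}\ \ge\ \bigl(\tfrac12-\tfrac1{17}\bigr)\iota\iota^*
\ \ge\ \tfrac13\iota\iota^*.
\end{equation}
Let $\Delta$ be the positive square root of the left-hand side. By telescoping,
\begin{equation}\label{tele}
\sum_{n\in\Z}w^n\Delta^2w^{-n}=1\quad\text{strongly.}
\end{equation}
Hence the column $J\colon x\mapsto(\Delta w^{-n}x)_{n\in\Z}$ is an isometry from
$F$ to $\ell^2(\Z,F)$. It intertwines $w$ with the right shift on $\ell^2(\Z,F)$,
which is unitarily equivalent to $s$ because $F\cong E$. This is the first of the
two isometries.

By \eqref{gap} and \eqref{tele}, the series $\sum_nw^n\iota\iota^*w^{-n}$
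converges strongly. So the column
\[
A\colon F\longrightarrow\ell^2(\Z,E),\qquad Ax:=(\iota^*w^{-n}x)_{n\in\Z},
\]
is adjointable, and it satisfies $Aw=sA$. The operator $AA^*$ commutes with $s$
and has entries $(AA^*)_{nm}=\iota^*w^{m-n}\iota$. Since $\iota\iota^*\le2q_1$,
we obtain from \eqref{iter}, for $n\ge1$,
\[
(\iota^*w^n\iota)^*(\iota^*w^n\iota)
\le2\,\iota^*w^{-n}q_1w^n\iota\le2\,\iota^*q_{16^{-n}}\iota\le2\cdot16^{-n}.
\]
Summing the norms of the diagonals of $AA^*-1$, we find
\[
\|AA^*-1\|\le2\sum_{n\ge1}\sqrt2\,4^{-n}=\frac{2\sqrt2}3<1.
\]
So $AA^*$ is invertible, and $V:=A^*(AA^*)^{-1/2}$ is an isometry with $Vs=wV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Proposition~\ref{decayprop}, we may assume that $u$ acts on $F=\ell^2(\Z,E)$
and that $\|u_{ij}\|\le2^{10}4^{-|i-j|}$. Put $w:=us^{14}$, so that
$w_{ij}=u_{i,j+14}$. With $m:=i-j-14$ we have
\[
\|2^{j-i}w_{ij}\|\le2^{-14-m}\,2^{10}\,4^{-|m|}\le\tfrac1{16}\,2^{-|m|}.
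\]
Hence the matrix $(2^{j-i}w_{ij})$ is the norm convergent sum of its diagonals.
It defines an operator $w'\in\Ba(F)$ with $\|w'\|\le\frac3{16}<\frac14$. For
finitely supported $x$, comparison of coordinates gives $Dwx=w'Dx$. So $w$ drifts,
and by Proposition~\ref{shiftprop} it is a bilateral shift. Since $s^{-14}$ is a
bilateral shift as well, $u=w\,s^{-14}$ is the required factorization.
\end{proof}

\end{document}
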